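\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{setup}[equation]{Setup}

\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
\newcommand{\frakx}{{\mathfrak x}}
\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\frakN}{{\mathfrak N}}
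\newcommand{\calO}{\mathcal O}
\newcommand{\ints}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Rees}{\mathscr R}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\HH}{H}

\begin{document}
\title{A sharp criterion for the $F$-rationality of blow-up rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35; 13A30}
\keywords{$F$-rationality, test modules, Rees algebras}

\begin{abstract}
Let $R$ be a Cohen-Macaulay normal local domain of dimension $d\geq 3$ and
characteristic $p>0$, and let $I$ be an ideal whose normalized Rees algebra
is Cohen-Macaulay. We show that this algebra is $F$-rational as soon as the
test module $\tau(\omega_R,I^n)$ equals the $n$th component of its canonical
module for $1\leq n\leq d-2$. This improves a theorem of Kotal and Kummini
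and is best possible: for all $p$, $d$ and $1\leq n\leq d-2$, the equality
can fail for that $n$ and for no other. In our examples $R$ and the blow-up
are both $F$-rational, so they answer a question of Kotal and Kummini in the
negative, in every characteristic and every dimension $d\geq3$. For
$d\geq 4$ we also give explicit counterexamples over $\FF_p$ that are
hypersurfaces of multiplicity at most three.
\end{abstract}

\maketitle

\section{Introduction}
\numberwithin{equation}{section}

Let $(R,\frakm)$ be an excellent Cohen-Macaulay normal local domain of
dimension $d\geq2$ and characteristic $p>0$, with a canonical module
$\omega_R$. Let $I$ be a non-zero proper ideal, not necessarily
$\frakm$-primary. Put $\Rees(I)=R[It]$ and let $\overline{\Rees(I)}$ be its
normalization. For $n\geq1$, the component of degree $n$ of the canonical
module of $\overline{\Rees(I)}$ is a submodule of $\omega_R$ that contains the
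test module $\tau(\omega_R,I^n)$. Assuming that $\overline{\Rees(I)}$ is
Cohen-Macaulay, we determine which of the equalities
\[
\tau(\omega_R,I^n)=\bigl[\omega_{\overline{\Rees(I)}}\bigr]_n
\tag{$\ast_n$}
\]
one has to check in order to know that it is $F$-rational.

For Gorenstein $R$ and $\frakm$-primary $I$, N.~Hara and
K.-i.~Yoshida~\cite[Theorem~5.1]{HY03} showed that all the $(\ast_n)$ are
necessary. N.~Kotal and M.~Kummini~\cite[Theorem~1.1]{KK24} proved that
$(\ast_1),\ldots,(\ast_{d-1})$ are sufficient when $R$ is Gorenstein and $I$
is generated by a system of parameters. The parameter test module of the Rees
algebra has since been identified with $\bigoplus_{n\geq1}\tau(\omega_R,I^n)$,
by the same authors~\cite[Theorem~1.1]{KK23} for $\frakm$-primary ideals, and
by R.~Ajit and H.~Simper~\cite[Theorem~A]{AS25} for ideals of positive height
in reduced $F$-finite rings. This makes $F$-rationality equivalent to the
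whole family of equalities. It is also observed in~\cite[Section~3]{KK23}
that $(\ast_n)$ implies $(\ast_{n+1})$ when $n\geq d$. Our first result
shortens the range in~\cite[Theorem~1.1]{KK24}, and applies to arbitrary
ideals in rings that need not be Gorenstein.

\begin{theorem}
\label{theorem:main}
Let $R$ and $I$ be as above, and let $\ell$ be the analytic spread of $I$.
Suppose that $\overline{\Rees(I)}$ is Cohen-Macaulay.
\begin{enumerate}
\item\label{main:d}
If $d\geq3$, then $\overline{\Rees(I)}$ is $F$-rational if and only if
$(\ast_n)$ holds for all $1\leq n\leq d-2$.
\item\label{main:l}
If $\ell\geq2$, then $\overline{\Rees(I)}$ is $F$-rational if and only if
$(\ast_n)$ holds for all $1\leq n\leq \ell-1$.
\item\label{main:proj}
If $\ell\geq3$ and $\Proj\overline{\Rees(I)}$ is $F$-rational, then
$\overline{\Rees(I)}$ is $F$-rational if and only if $(\ast_n)$ holds for all
$1\leq n\leq \ell-2$.
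\end{enumerate}
\end{theorem}

In the setting of~\cite{KK24}, this reads as follows.

\begin{corollary}
\label{corollary:gor}
Suppose that $R$ is Gorenstein, that $d\geq3$, that $I$ is generated by a
system of parameters and that $\overline{\Rees(I)}$ is Cohen-Macaulay. Then
$\overline{\Rees(I)}$ is $F$-rational if and only if
$\tau(I^n)=I^n:\overline{I^{d-1}}$ for all $1\leq n\leq d-2$. For $d=3$, this
is the single condition $\tau(I)=I:\overline{I^2}$.
\end{corollary}

In characteristic zero, a Cohen-Macaulay normal Rees algebra of an
$\frakm$-primary ideal has rational singularities whenever the blow-up does;
this follows from a theorem of E.~Hyry~\cite[Theorem~1.5]{Hyr99}. Kotal and
Kummini asked~\cite[Section~1]{KK24} whether, for $\frakm$-primary $I$, the
$F$-rationality of $R$ and of $\Proj\overline{\Rees(I)}$ implies that of
$\overline{\Rees(I)}$. For $d=2$ it does, by a result of Hara,
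K.-i.~Watanabe and Yoshida~\cite[Theorem~3.1]{HWY02}. Our method gives a
positive answer for ideals of analytic spread at most two, in any dimension.

\begin{corollary}
\label{corollary:spreadtwo}
Suppose that $\overline{\Rees(I)}$ is Cohen-Macaulay and that $\ell\leq2$. If
$R$ and $\Proj\overline{\Rees(I)}$ are $F$-rational, then so is
$\overline{\Rees(I)}$.
\end{corollary}

The next theorem shows that the answer to the question is negative for all
$d\geq3$ and all $p$. It also shows that none of the $d-2$ conditions in
Theorem~\ref{theorem:main}\eqref{main:d} can be omitted, even if $(\ast_j)$
is known for every other $j$.

\begin{theorem}
\label{theorem:sharp}
Let $p$ be a prime number, $d\geq3$ and $1\leq n\leq d-2$. There exists a
$d$-dimensional $F$-finite local domain $(R,\frakm)$ of characteristic $p$,
with infinite residue field, such that:
\begin{enumerate}
\item $\Rees(\frakm)$ is Cohen-Macaulay and normal;
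\item $R$ and $\Proj\Rees(\frakm)$ are $F$-rational;
\item for $I=\frakm$ and $j\geq1$, the equality $(\ast_j)$ holds if and only
if $j\neq n$.
\end{enumerate}
In particular, $\Rees(\frakm)$ is not $F$-rational. If $n\leq d-3$ and
$(p,n)\neq(2,1)$, then $R$ can be taken to be a hypersurface.
\end{theorem}

Together with Example~\ref{example:double}, the last assertion shows that, for
odd $p$, no condition can be omitted from Corollary~\ref{corollary:gor} either.

The rings that we construct for Theorem~\ref{theorem:sharp} have imperfect
residue fields. The first three of the following counterexamples are defined
over the prime field.

\begin{theorem}
\label{theorem:explicit}
Let $K$ be an $F$-finite field of characteristic $p$. Let $(R,\frakm)$ be the
local ring at the origin of the hypersurface $f=0$ in $\mathbb A^{d+1}_K$, in
one of the following cases:
\begin{enumerate}
\item\label{ex:five}
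$p\geq5$, $d\geq4$ and
$f=C(x_1,x_2,x_3)+y_1^{p+1}+\cdots+y_{d-2}^{p+1}+y_1^{p-1}y_2^4$, where $C$ is
a cubic form over $\FF_p$ that defines a supersingular elliptic curve;
\item\label{ex:three}
$p=3$, $d\geq3$ and $f=x_1^3+x_2^2+y_1^4+\cdots+y_{d-1}^4+x_1y_1^2y_2^2$;
\item\label{ex:two}
$p=2$, $d\geq4$ and $f=x_1^2+y_1^3+\cdots+y_d^3+y_1y_2y_3y_4$;
\item\label{ex:imperfect}
$K=\FF_5(\lambda)$ with $\lambda$ an indeterminate, $d=3$ and
$f=x_1^3+x_2^2+y_1^5+\lambda y_2^5+y_1^3y_2^3$.
\end{enumerate}
Then $R$ and $\Proj\Rees(\frakm)$ are $F$-rational, while $\Rees(\frakm)$ is
Cohen-Macaulay and normal but not $F$-rational.
\end{theorem}

In~\cite[Theorem~1.5]{KK24} the question is answered positively for
$I=\frakm$ and $p\geq7$, when $R$ is a hypersurface of multiplicity two or a
three-dimensional Gorenstein ring. (There $R$ is complete and $F$-finite with
infinite residue field, and $\Rees(\frakm)$ is Cohen-Macaulay.)
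By~\eqref{ex:five}, that result does not extend to four-dimensional
hypersurfaces of multiplicity three, however large $p$ is.
By~\eqref{ex:three} and~\eqref{ex:imperfect}, the bound $p\geq7$ cannot be
lowered in either of its two cases. We do not know whether there are
three-dimensional counterexamples with perfect residue field when $p\neq3$.

Section~\ref{section:prelims} recalls what we use about local cohomology, Rees
algebras and tight closure. We prove Theorem~\ref{theorem:main} in
Section~\ref{section:main} and its corollaries in Section~\ref{section:cor}.
Section~\ref{section:prelimsII} prepares for the construction of the examples.
Theorems~\ref{theorem:sharp} and~\ref{theorem:explicit} are proved in
Sections~\ref{section:sharp} and~\ref{section:explicit}.

\section{Preliminaries}
\label{section:prelims}
\numberwithin{equation}{subsection}

Throughout, rings are excellent and of characteristic $p$, and $q$ stands for
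a power of $p$. In this section $R$ and $I$ are as at the beginning of the
introduction.

\subsection{Local cohomology}
Let $X$ be a noetherian Cohen-Macaulay scheme, $\mathcal L$ an invertible
sheaf and $Z$ a closed subset. Suppose that $\dim\calO_{X,\zeta}\geq h$ for
every $\zeta\in Z$. Then localization gives an injective map
\begin{equation}
\label{equation:cousin}
\HH^h_Z(X,\mathcal L)\longrightarrow
\bigoplus_{\zeta\in Z,\ \dim\calO_{X,\zeta}=h}
\HH^h_{\frakm_\zeta}(\mathcal L_\zeta).
\end{equation}
Indeed, the Cousin complex is a flasque resolution of
$\mathcal L$~\cite[Chapter~IV, \S2]{Har66}. Its sections with support in $Z$
vanish in degrees less than $h$, and form the above direct sum in degree $h$.

\subsection{Rees algebras}
\label{subsection:rees}
Write $\overline\Rees=\overline{\Rees(I)}$ and let $\frakM$ be its homogeneous
maximal ideal. It is a finite $\Rees(I)$-algebra of dimension $d+1$. Let
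$X=\Proj\overline\Rees$ and let $Z$ be the fibre of $X$ over $\frakm$. The
scheme $X$ is normal and $\calO_X(1)=I\calO_X$ is invertible. The analytic
spread of $I$ is $\ell=\dim Z+1\leq d$. By the dimension formula,
\begin{equation}
\label{equation:codim}
\dim\calO_{X,\zeta}\geq d-\ell+1\quad\text{for all }\zeta\in Z.
\end{equation}
If $R/\frakm$ is infinite, then $\calO_X(1)$ is generated by $\ell$ elements
of $I$.

The Sancho de Salas sequence (see~\cite{Lip94a} and~\cite[\S2.5]{HS03}) is the
exact sequence of graded modules
\begin{equation}
\label{equation:sds}
\cdots\to\HH^i_\frakM(\overline\Rees)\to
\bigoplus_{n\geq0}\HH^i_\frakm(\overline{I^n})\to
\bigoplus_{n\in\ints}\HH^i_Z(X,\calO_X(n))\to
\HH^{i+1}_\frakM(\overline\Rees)\to\cdots.
\end{equation}
It comes from restricting cohomology with supports in
$V(\frakm\overline\Rees)$ to the complement of $V(\overline\Rees_+)$, so it is
compatible with the Frobenius maps. The module
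$\HH^{d+1}_\frakM(\overline\Rees)$ vanishes in non-negative
degrees~\cite[\S2.5]{HS03}.

Let $E$ be the injective hull of $R/\frakm$, so that
$\HH^d_\frakm(R)=\Hom_R(\omega_R,E)$. For $n\geq1$, put
$\Omega_n=\HH^0(X,\omega_X(n))\subseteq\omega_R$. Duality with
supports~\cite[Theorem, p.~188]{Lip78} identifies the natural map
\begin{equation}
\label{equation:pi}
\pi_n\colon\HH^d_\frakm(R)\longrightarrow\HH^d_Z(X,\calO_X(-n))
\end{equation}
with the restriction map $\Hom_R(\omega_R,E)\to\Hom_R(\Omega_n,E)$. Hence
$\pi_n$ is surjective, and $\ker\pi_n$ and $\Omega_n$ are the annihilators of
each other. Moreover, $\omega_{\overline\Rees}=\bigoplus_{n\geq1}\Omega_nt^n$.

\subsection{Prime characteristic notions}
Let $(A,\frakn)$ be a reduced Cohen-Macaulay local ring and
$H=\HH^{\dim A}_\frakn(A)$. We write $\xi\mapsto\xi^q$ for the iterates of the
Frobenius action on $H$. For an ideal $\fraka$, the submodule $0^{*\fraka}_H$
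consists of the $\xi\in H$ for which there is a non-zero-divisor $c\in A$ with
$c\fraka^q\xi^q=0$ for all $q\gg1$~\cite{HY03}. The \emph{test module}
$\tau(\omega_A,\fraka)$ is the annihilator of $0^{*\fraka}_H$ in $\omega_A$.
For Gorenstein $A$ it is the test ideal $\tau(\fraka)$. Taking $\fraka=A$
gives the tight closure $0^*_H$, which is stable under the Frobenius action.
We need the following known results.

\begin{theorem}
\label{theorem:facts}
With the above notation:
\begin{enumerate}
\item\label{facts:smith}
\cite[Theorem~2.6]{Smi97} $A$ is $F$-rational if and only if $0^*_H=0$.
Likewise, if $\overline\Rees$ is Cohen-Macaulay, then it is $F$-rational if
and only if $0^*_{\HH^{d+1}_\frakM(\overline\Rees)}=0$;
cf.~\cite[\S2.3]{KK24}.
\item\label{facts:basic}
\cite[Theorem~4.2]{HH94}, \cite{Vel95} If $A$ is $F$-rational, then it is
normal, and all localizations of $A$ and of $A[z]$ are $F$-rational.
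\item\label{facts:locus}
\cite{Smi95}, \cite[Remark~6.4]{ST08} Let $A$ be $F$-finite and
$\frakp\in\Spec A$. Then $A_\frakp$ is $F$-rational if and only if
$\Ann_A(0^*_H)\not\subseteq\frakp$.
\item\label{facts:test}
\cite[Theorem~1.7]{HY03} Let $A$ be $F$-finite and $c$ a non-zero-divisor with
$A_c$ regular. Then there is $k$ such that $c^k\fraka^q\xi^q=0$ for all
$\xi\in0^{*\fraka}_H$ and all $q$.
\item\label{facts:glass}
\cite[Theorem~2.3]{Gla96} Let $A=S/(P)$, where $(S,\frakp)$ is an $F$-finite
regular local ring. Let $c\in S$ be a non-zero-divisor on $A$ with $A_c$
regular. If $cP^{p-1}\notin\frakp^{[p]}$, then $A$ is strongly $F$-regular,
and hence $F$-rational.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\protect{\ref{theorem:main}}}
\label{section:main}
\numberwithin{equation}{section}

\begin{setup}
\label{setup:main}
Keep the notation of Subsection~\ref{subsection:rees}, and assume that
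$\overline\Rees$ is Cohen-Macaulay. Then $X$ is Cohen-Macaulay too. For
$n\in\ints$, put $H_n=\HH^d_Z(X,\calO_X(-n))$. Raising sections to the $q$th
power gives maps $H_n\to H_{nq}$, $\xi\mapsto\xi^q$. Put
\[
N_n=\{\xi\in H_n\mid\text{there exists a non-zero }c\in R
\text{ such that }c\xi^q=0\text{ for all }q\gg1\}.
\]
\end{setup}

\begin{discussion}
\label{discussion:pieces}
The modules $\HH^i_\frakM(\overline\Rees)$ are zero for $i\leq d$, and all of
them vanish in degree zero. Since $R$ is Cohen-Macaulay, the
sequence~\eqref{equation:sds} gives
\begin{equation}
\label{equation:vanishing}
\HH^i_Z(X,\calO_X(-n))=0\quad\text{for all }i<d\text{ and }n\geq0.
\end{equation}
It also gives $H_0=\HH^d_\frakm(R)$ and
$\HH^{d+1}_\frakM(\overline\Rees)=\bigoplus_{n\geq1}H_n$, compatibly with the
Frobenius maps.

The sum $\bigoplus_{n\in\ints}H_n$ is a graded module over
$\overline\Rees[t^{-1}]$, with $H_n$ in degree $-n$. Let $\xi=\sum\xi_n$ be an
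element of it. Suppose that $c\xi^q=0$ for all $q\gg1$, where $c=\sum c_j$ is
a non-zero element of $\overline\Rees[t^{-1}]$. For large $q$ the terms
$c_j\xi_n^q$ have distinct degrees, so each of them is zero. Multiplying a
non-zero $c_j$ by a non-zero element of degree $-j$, we see that
$\xi_n\in N_n$ for every $n$. In particular,
\[
0^*_{\HH^{d+1}_\frakM(\overline\Rees)}=\bigoplus_{n\geq1}N_n.
\]
Thus $\overline\Rees$ is $F$-rational if and only if $N_n=0$ for all $n\geq1$,
and $R$ is $F$-rational if and only if $N_0=0$.
\end{discussion}

The next lemma is proved in~\cite[Section~3]{KK23} for parameter ideals; for
$F$-finite rings, compare~\cite[Theorem~A]{AS25}. We give a short proof that
covers our setting.

\begin{lemma}
\label{lemma:translate}
Assume Setup~\ref{setup:main} and let $n\geq1$. Then
$\pi_n^{-1}(N_n)=0^{*I^n}_{H_0}$. Consequently
$\tau(\omega_R,I^n)\subseteq\Omega_n$, and $(\ast_n)$ holds if and only if
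$N_n=0$.
\end{lemma}

\begin{proof}
Both $\bigoplus_{m\geq1}\Omega_mt^m$ and $\bigoplus_{m\geq1}I^m\omega_Rt^m$
are finitely generated $\Rees(I)$-submodules of $\omega_R[t]$, and they become
equal on inverting a non-zero element of $I$. Hence there is a non-zero
$b\in R$ such that $b\Omega_m\subseteq I^m\omega_R$ and
$bI^m\omega_R\subseteq\Omega_m$ for all $m\geq1$. Taking annihilators in
$H_0$, we get
\[
b\,(0:_{H_0}I^m)\subseteq\ker\pi_m\quad\text{and}\quad
b\ker\pi_m\subseteq(0:_{H_0}I^m).
\]
For $\eta\in H_0$ and $c\in R$ we have $c\,\pi_n(\eta)^q=\pi_{nq}(c\eta^q)$.
The two inclusions, with $m=nq$, now give the first assertion. In particular
$\ker\pi_n\subseteq0^{*I^n}_{H_0}$, so $\tau(\omega_R,I^n)\subseteq\Omega_n$.
Equality holds exactly when $\Omega_n$ annihilates $0^{*I^n}_{H_0}$, that is,
when $0^{*I^n}_{H_0}=\ker\pi_n$. As $\pi_n$ is surjective, this means that
$N_n=0$.
\end{proof}

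The following proposition is the main step. Its proof starts from the Koszul
complex, as proofs of theorems of Brian\c con-Skoda type do;
see~\cite{Lip94b,Hyr01}. We use the complex one degree beyond the range in
which its cohomology vanishes, and show that the kernel that appears there
meets the tight closure of zero trivially. For $d=2$, integral closedness is
used to the same effect in the proof of~\cite[Theorem~3.1]{HWY02} given by
M.~Koley and Kummini~\cite[Section~4]{KoK21}.

\begin{proposition}
\label{proposition:key}
Assume Setup~\ref{setup:main}. Let $s$ be an integer with
$\max\{2,\ell\}\leq s\leq d$, and put $h=d-s+1$. Suppose that
$\calO_{X,\zeta}$ is $F$-rational for every $\zeta\in Z$ with
$\dim\calO_{X,\zeta}=h$. If $n\geq s-1$ and $N_{n-1}=0$, then $N_n=0$.
\end{proposition}

\begin{proof}
By~\eqref{equation:codim}, $\dim\calO_{X,\zeta}\geq h$ for all $\zeta\in Z$.

We first reduce to the case of an infinite residue field. Let
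$R'=R[z]_{\frakm R[z]}$, and use primes for the objects attached to $IR'$.
The normalized Rees algebra of $IR'$ is $\overline\Rees\otimes_RR'$, which is
Cohen-Macaulay, and $\ell'=\ell$. By flatness, a point $\zeta'\in Z'$ of
codimension $h$ in $X'$ lies over a point $\zeta\in Z$ of codimension at most
$h$, and hence exactly $h$. Its local ring is a localization of
$\calO_{X,\zeta}[z]$, so it is $F$-rational. It remains to see that $N_j=0$ if
and only if $N'_j=0$. A polynomial with a unit coefficient is a
non-zero-divisor on $H_j[z]$. Hence $H_j[z]$ embeds in
$H'_j=H_j\otimes_RR'$, and $N_j\subseteq N'_j$. Conversely, let $\xi\in N'_j$.
After clearing denominators, $\xi=\sum\xi_iz^i\in H_j[z]$ and $c\xi^q=0$ for
some non-zero $c=\sum c_kz^k\in R[z]$ and all $q\gg1$. For $q>\deg c$ this
forces $c_k\xi_i^q=0$ for all $i$ and $k$. So each $\xi_i$ lies in $N_j$.

We may now choose $f_1,\ldots,f_s\in I$ that generate $\calO_X(1)$. For each
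$q$, including $q=1$, the Koszul complex on the sections $(f_it)^q$ of
$\calO_X(q)$ is an exact sequence
\[
0\to\mathcal K^0_q\to\mathcal K^1_q\to\cdots\to\mathcal K^s_q\to0,
\qquad \mathcal K^j_q=\calO_X((j-n)q)^{\oplus\binom sj}.
\]
Break it into short exact sequences
$0\to\mathcal C^j_q\to\mathcal K^j_q\to\mathcal C^{j+1}_q\to0$ for
$1\leq j\leq s-1$, where $\mathcal C^1_q=\mathcal K^0_q$ and
$\mathcal C^s_q=\mathcal K^s_q$. For these $j$ we have $j-n\leq0$, so
$\HH^i_Z(X,\mathcal K^j_q)=0$ for $i<d$, by~\eqref{equation:vanishing}. Hence
the connecting map
\[
\HH^{d-j}_Z(X,\mathcal C^{j+1}_q)\longrightarrow
\HH^{d-j+1}_Z(X,\mathcal C^j_q)
\]
is bijective for $2\leq j\leq s-1$ and injective for $j=1$. Composing these
maps, we obtain an exact sequence
\[
0\longrightarrow\HH^h_Z(X,\calO_X((s-n)q))\xrightarrow{\ \delta_q\ }H_{nq}
\xrightarrow{\ ((f_it)^q)_i\ }H_{(n-1)q}^{\oplus s}.
\]
For $c\in R$, applying $\sigma\mapsto c\sigma^q$ to each coordinate gives a
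map $\mathcal K^\bullet_1\to\mathcal K^\bullet_q$ of complexes of sheaves of
abelian groups. By the naturality of connecting maps,
\begin{equation}
\label{equation:natural}
c\,\delta_1(\eta)^q=\delta_q(c\eta^q)\quad
\text{for all }\eta\in\HH^h_Z(X,\calO_X(s-n)).
\end{equation}

Let $\xi\in N_n$, and choose a non-zero $c\in R$ with $c\xi^q=0$ for $q\gg1$.
Each $(f_it)\xi$ lies in $N_{n-1}=0$, so $\xi=\delta_1(\eta)$ for some $\eta$.
Since $\delta_q$ is injective, \eqref{equation:natural} gives $c\eta^q=0$ for
$q\gg1$. Let $\zeta\in Z$ be a point with $\dim\calO_{X,\zeta}=h$, and
trivialize $\calO_X(1)$ near $\zeta$. The image of $\eta$ in
$\HH^h_{\frakm_\zeta}(\calO_{X,\zeta})$ lies in the tight closure of zero. It
is therefore zero, because $\calO_{X,\zeta}$ is $F$-rational. By the
injectivity of~\eqref{equation:cousin}, $\eta=0$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:main}}]
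By Discussion~\ref{discussion:pieces} and Lemma~\ref{lemma:translate}, the
conditions are necessary. For sufficiency, we must show that if $N_n=0$ in the
stated range, then $N_n=0$ for all $n\geq1$.

\eqref{main:d}: Take $s=d$ in Proposition~\ref{proposition:key}. Then $h=1$.
The one-dimensional local rings of the normal scheme $X$ are regular, so the
hypothesis of the proposition holds. Thus $N_{n-1}=0$ implies $N_n=0$ for all
$n\geq d-1$, and we conclude by induction, starting from $N_{d-2}=0$.

\eqref{main:l}: We need the same implication for all $n\geq\ell$. If
$\ell=d$, take $s=d$ as above. If $\ell<d$, take $s=\ell+1$; the hypothesis of
the proposition is then vacuous, by~\eqref{equation:codim}.

\eqref{main:proj}: Take $s=\ell$, which gives the implication for all
$n\geq\ell-1$.
\end{proof}

\section{Corollaries}
\label{section:cor}

\begin{proof}[Proof of Corollary~\protect{\ref{corollary:gor}}]
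Under these hypotheses, \cite[Lemma~3.15]{KK24} says that, for each $n\geq1$,
$\tau(I^n)=I^n:\overline{I^{d-1}}$ if and only if
$0^*_{\HH^{d+1}_\frakM(\overline\Rees)}$ vanishes in degree $-n$. By
Discussion~\ref{discussion:pieces} and Lemma~\ref{lemma:translate}, this is
equivalent to $(\ast_n)$. Apply Theorem~\ref{theorem:main}\eqref{main:d}.
\end{proof}

\begin{proof}[Proof of Corollary~\protect{\ref{corollary:spreadtwo}}]
Since $R$ is $F$-rational, $N_0=0$. Proposition~\ref{proposition:key} applies
with $s=2$, and gives $N_n=0$ for all $n\geq1$ by induction.
\end{proof}

\section{Preliminaries, II}
\label{section:prelimsII}
\numberwithin{equation}{subsection}

\subsection{Hypersurface sections}
We construct the examples by writing down their extended Rees algebras.

\begin{setup}
\label{setup:hyp}
Let $K$ be an $F$-finite field. Let $B$ be a standard graded Cohen-Macaulay
domain over $K$ of dimension $d+1\geq4$, with homogeneous maximal ideal
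$\frakn$ and $a$-invariant $a(B)$. Let $W=B[u]$ with $\deg u=-1$, and put
$\frakN=\frakn W+uW$. Let $P\in W\minus uW$ be homogeneous of degree $\nu$,
where $1\leq\nu<-a(B)$. Put
\[
f=P|_{u=1},\qquad (R,\frakm)=B_\frakn/(f),\qquad A=W_\frakN/(P),\qquad
M=\HH^{d+2}_\frakN(W).
\]
The exact sequence $0\to W(-\nu)\to W\to W/(P)\to0$ identifies
$\HH^{d+1}_\frakN(A)$ with $(0:_MP)(-\nu)$, and its Frobenius action with
$\xi\mapsto P^{p-1}\xi^p$, where $\xi^p$ is computed in $M$. When $A$ is
reduced, we write $N\subseteq M$ for the tight closure of zero in
$\HH^{d+1}_\frakN(A)$.
\end{setup}

The comparison in the next lemma is essentially that
of~\cite[Section~3]{KoK21}.

\begin{lemma}
\label{lemma:extended}
Assume Setup~\ref{setup:hyp}.
\begin{enumerate}
\item\label{extended:normal}
If $A$ is normal, then $R$ and $\Rees(\frakm)$ are Cohen-Macaulay normal
domains. Further, with $N_j$ as in Setup~\ref{setup:main} for $I=\frakm$, we
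have $N=\bigoplus_{j\in\ints}N_j$ and $N_j=N\cap M_{-j-\nu}$.
\item\label{extended:punctured}
If $A_\frakp$ is $F$-rational for every non-maximal prime $\frakp$, then $A$
is normal, and $R$ and $\Proj\Rees(\frakm)$ are $F$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Rees=\Rees(\frakm)$ and $\Rees'=R[\frakm t,t^{-1}]$. Sending
$b\in B_i$ to $bt^i$ and $u$ to $t^{-1}$ identifies $W$ with
$B[\frakn t,t^{-1}]$ and $P$ with $ft^\nu$. Since $uW$ is a prime ideal not
containing $P$, the element $u$ is a non-zero-divisor on $W/(P)$. It follows
that $\Rees'$ is the localization of $W/(P)$ at the elements of degree zero
outside $\frakN$. Thus $A=\Rees'_\frakN$, and every homogeneous prime of
$\Rees'$ is contained in $\frakN$.

\eqref{extended:normal}: The graded ring $\Rees'$ is a normal domain, since
$A$ is. Hence so are $R=\Rees'_0$ and $\Rees=\Rees'\cap R[t]$. The associated
graded ring of $\frakm$ is $B/(P|_{u=0})$. It is Cohen-Macaulay with
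$a$-invariant $a(B)+\nu<0$, so $\Rees$ is Cohen-Macaulay by the theorem of
Goto and Shimoda~\cite{GS82}. Consider the exact sequence
\[
\HH^d_{\Rees_+}(\Rees')\to\HH^d_{\Rees_+}(\Rees'_u)\to
\HH^{d+1}_\frakN(\Rees')\to0.
\]
In degree $-j$, the first map is the restriction
$\HH^{d-1}(X,\calO_X(-j))\to\HH^{d-1}(X\minus Z,\calO_X(-j))$. Its cokernel is
$H_j$, because $\HH^d(X,\calO_X(-j))=0$. So
$\HH^{d+1}_\frakN(\Rees')=\bigoplus_jH_j$, compatibly with the Frobenius maps.
Now use Discussion~\ref{discussion:pieces}.

\eqref{extended:punctured}: The ring $A$ is normal by Serre's criterion. Let
$S$ be $R$ or a local ring of $\Proj\Rees$. Then
$S(z)=S[z]_{\frakm_SS[z]}$ is the localization of $\Rees'$ at a homogeneous
prime different from $\frakN$, so it is $F$-rational. If $J$ is an ideal of
$S$ generated by a system of parameters, then
$J^*\subseteq(JS(z))^*\cap S=J$. Hence $S$ is $F$-rational.
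\end{proof}

\subsection{Generic coefficients}
The Frobenius behaviour of a generic linear combination is governed by the
ideal that its terms generate. For test ideals in regular rings, this idea
appears in the work of D.~Hern\'andez, P.~Teixeira and E.~Witt~\cite{HTW20}.
We need a version for local cohomology.

\begin{setup}
\label{setup:generic}
In Setup~\ref{setup:hyp}, suppose that
$K=\FF_p(\lambda_0,\ldots,\lambda_k)$, where the $\lambda_i$ are
indeterminates, and that $B=K\otimes_{\FF_p}B'$ for a standard graded
$\FF_p$-algebra $B'$. Put $W'=B'[u]$, $\frakN'=\frakN\cap W'$ and
$M'=\HH^{d+2}_{\frakN'}(W')$, so that $M=K\otimes_{\FF_p}M'$. Suppose that
$P=\sum\lambda_ig_i$, where $g_0,\ldots,g_k\in W'$ are non-zero elements of
degree $\nu$ that generate an ideal $\frakb$ of height at least two.
\end{setup}

\begin{lemma}
\label{lemma:generic}
Assume Setup~\ref{setup:generic}. Then $A$ is a domain. Let $L$ be the
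smallest $\FF_p$-subspace of $M'$ such that $N\subseteq K\otimes L$.
\begin{enumerate}
\item\label{generic:kill}
If $W'_{g_i}$ is regular, then a power of $g_i$ annihilates $L$.
\item\label{generic:stable}
If $\eta\in L$ and $g$ is a product of $p-1$ of the $g_i$, with repetitions
allowed, then $g\eta^p\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime of height one of $W$ that contains $g_i$ is extended from $W'$. If it
contained $P$, it would contain $\frakb$, which is impossible. As $W$ is
Cohen-Macaulay, $g_i$ is therefore a non-zero-divisor on $W/(P)$. Solving the
equation $P=0$ for $\lambda_i$ shows that $(W/(P))_{g_i}$ is a localization of
a polynomial ring over $W'_{g_i}$. Hence $A$ is a domain.

Write each $\xi\in N$ as $\sum a_j\otimes\eta_j$, with the $a_j\in K$ linearly
independent over $\FF_p$. The elements $\eta_j$ obtained in this way span $L$.

\eqref{generic:kill}: By the above, $A_{g_i}$ is regular. By
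Theorem~\ref{theorem:facts}\eqref{facts:locus}, a power of $g_i$ annihilates
$N$, and hence all the $\eta_j$.

\eqref{generic:stable}: For $\xi$ as above, $N$ contains
\[
P^{p-1}\xi^p=\sum_{|\kappa|=p-1}\sum_j\binom{p-1}{\kappa}\,
\lambda^\kappa a_j^p\otimes g^\kappa\eta_j^p,
\]
in multi-index notation. The multinomial coefficients are non-zero in $\FF_p$.
The $\lambda^\kappa$ are linearly independent over $K^p$, so the
$\lambda^\kappa a_j^p$ are linearly independent over $\FF_p$. Hence
$g^\kappa\eta_j^p\in L$ for all $\kappa$ and $j$. This suffices, since
$\eta\mapsto g^\kappa\eta^p$ is $\FF_p$-linear.
\end{proof}

\subsection{Frobenius roots and supersingular cubics}
Let $S$ be a polynomial ring over an $F$-finite field, and fix a basis
$\{\mu\}$ of $S$ over $S^q$. For $g=\sum g_\mu^q\mu$, let $g^{[1/q]}$ be the
ideal generated by the $g_\mu$. For every ideal $J$, we have $g\in J^{[q]}$ if
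and only if $g^{[1/q]}\subseteq J$; see~\cite[Section~2]{BMS08}.

For every $p$ there is a supersingular elliptic curve over
$\FF_p$~\cite[Theorem~4.1]{Wat69}. Let $C\in\FF_p[x_1,x_2,x_3]$ be a cubic
form that defines such a curve, and put $\frakx=(x_1,x_2,x_3)$.
Supersingularity means that $C^{p-1}\in\frakx^{[p]}$. The next lemma is known;
the argument for its first part is taken from B.~Bhatt and
A.~K.~Singh~\cite{BS15}.

\begin{lemma}
\label{lemma:cubic}
After renumbering the variables, $x_1C^{p-2}\notin\frakx^{[p]}$. Moreover,
$\frakx\subseteq(C^{q-1})^{[1/q]}$ for all $q$.
\end{lemma}

\begin{proof}
Let $S=\FF_p[x_1,x_2,x_3]$. The socle of $S/\frakx^{[p]}$ lies in degree
$3p-3$, so for the first part it is enough to show that
$C^{p-2}\notin\frakx^{[p]}$. This is clear for $p=2$, and holds for $p=3$
because $C$ is not a cube. Let $p\geq5$, and let $j\leq p-1$ be the least
integer with $C^j\in\frakx^{[p]}$. Differentiating gives
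$C^{j-1}\,\partial C/\partial x_i\in\frakx^{[p]}$ for all $i$. The partial
derivatives form a regular sequence of quadrics, so the ideal that they
generate contains $\frakx^4$. Hence
$C^{j-1}\in\frakx^{[p]}:\frakx^4=\frakx^{[p]}+\frakx^{3p-6}$, which forces
$j=p-1$.

Let $\eta\in\HH^3_\frakx(S)$ be annihilated by the homogeneous ideal
$(C^{q-1})^{[1/q]}$. Then $C^{q-1}\eta^q=0$, and so $C\eta=0$. Thus $\eta$ is
an element of
$\HH^2_\frakx(S/(C))=\bigoplus_{j\leq0}\HH^1(Y,\calO_Y(j))$ that is killed by
an iterate of the Frobenius map, where $Y$ is the curve. For $j<0$ the
Frobenius map is injective on $\HH^1(Y,\calO_Y(j))$, because
$F_*\calO_Y/\calO_Y$ embeds in $F_*\Omega^1_Y$ and
$\HH^0(Y,\Omega^1_Y(pj))=0$. So $\eta$ lies in $\HH^1(Y,\calO_Y)$, and
$\frakx\eta=0$. The second part follows by Matlis duality.
\end{proof}

From now on, we number the variables of $C$ as in the lemma.

\section{Proof of Theorem~\protect{\ref{theorem:sharp}}}
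\label{section:sharp}
\numberwithin{equation}{section}

Fix $p$, $d\geq3$ and $1\leq n\leq d-2$. We look for data as in
Setup~\ref{setup:generic} such that
\begin{equation}
\label{equation:goal}
N\text{ is non-zero, has finite length, and is contained in }M_{-n-\nu}.
\end{equation}

\begin{proposition}
\label{proposition:veronese}
There exist data as in Setup~\ref{setup:generic} that
satisfy~\eqref{equation:goal}.
\end{proposition}

\begin{proof}
Put $r=d-n-1\geq1$ and $m=p(r+1)$. Let $V$ be the $m$th Veronese subring of
$\FF_p[x_0,\ldots,x_r]$, graded so that the forms of degree $m$ have degree
one. Let $B'=V[y_0,\ldots,y_n]$. It is a standard graded Cohen-Macaulay ring
of dimension $d+1$ with $a$-invariant $-n-2$, and $B$ is a domain. Take
$\nu=1$, and let the $g_i$ be the following monomials:
\begin{enumerate}
\item[(A)] $x_0^m$ and all the monomials of degree $m$ in $x_1,\ldots,x_r$;
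\item[(B)] $u^{p-1}y_i^p$, for $0\leq i\leq n$;
\item[(C)] $u^py_0^{p-1}y_1x^\alpha$, for all $\alpha$ with $|\alpha|=m$.
\end{enumerate}
The ideal $\frakb$ contains $x_0^m$ and $x_1^m$, so it has height at least two.

The module $M'$ has a basis consisting of the Laurent monomials
$\theta=x^{-a}y^{-b}u^{-e}$, where $e$ and all the $a_i$ and $b_i$ are
positive and $m$ divides $|a|$. Products and $p$th powers are computed as for
Laurent monomials, a result being zero unless all its exponents are negative.
Call $|a|/m$ the \emph{level} of $\theta$. Some monomial of type~(A) has
non-zero product with $\theta$ if and only if
\begin{equation}
\label{equation:typeA}
a_0\geq m+1\quad\text{or}\quad a_1+\cdots+a_r\geq m+r.
\end{equation}
This always holds if the level of $\theta$ is at least three.

Let $L$ be as in Lemma~\ref{lemma:generic}, and let $\Sigma$ be the set of
basis elements that occur in some element of $L$. Each $W'_{x_i^m}$ is
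regular, so the levels of the elements of $\Sigma$ are bounded, by
Lemma~\ref{lemma:generic}\eqref{generic:kill}. For a monomial $g$, the
non-zero elements $g\theta^p$ are distinct for distinct $\theta$. So
Lemma~\ref{lemma:generic}\eqref{generic:stable} gives the following rule: if
$\theta\in\Sigma$, if $g$ is a product of $p-1$ of the $g_i$, and if
$g\theta^p\neq0$, then $g\theta^p\in\Sigma$.

Suppose that $\theta\in\Sigma$ has level $l\geq2$. Applying
\eqref{equation:typeA} $p-1$ times, starting from $\theta^p$, we get an
element of $\Sigma$ of level $pl-p+1>l$. Repeating this contradicts
boundedness. Hence every element of $\Sigma$ has level one.

Now let $\theta=x^{-a}y^{-b}u^{-e}$ be an arbitrary element of $\Sigma$.
By~\eqref{equation:typeA}, we can multiply $\theta^p$ by $p-2$ monomials of
type~(A) to get a non-zero element
\[
\theta'=x^{-a'}y^{-pb}u^{-pe},\qquad|a'|=2m.
\]
By the rule, every non-zero $g_i\theta'$ belongs to $\Sigma$. We draw three
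conclusions in turn, each valid for all $\theta\in\Sigma$.

First, $b_i=1$ for all $i$. Otherwise $u^{p-1}y_i^p\theta'$ would be an
element of $\Sigma$ of level two.

Second, $a_0\geq2$. Indeed, by the first conclusion every monomial of type~(A)
annihilates $\theta'$. By~\eqref{equation:typeA}, $m-r<a'_0\leq m$. Hence
$pa_0\geq a'_0>m-r\geq p$.

Third, $e=1$. Since $a'_0\leq m$ and $m\geq r+1$, we have
\[
0\leq m-(a'_0-1)\leq2m-a'_0-r=\sum_{i=1}^r(a'_i-1).
\]
So there is $\alpha$ with $|\alpha|=m$, $\alpha_0=a'_0-1$ and
$0\leq\alpha_i\leq a'_i-1$ for $i\geq1$. If $e\geq2$, then
$u^py_0^{p-1}y_1x^\alpha\theta'$ is an element of $\Sigma$ in which $x_0$ has
exponent $-1$. This contradicts the second conclusion.

Thus $\Sigma$ consists of elements $x^{-a}(y_0\cdots y_nu)^{-1}$ with
$|a|=m$. There are finitely many of these, and they have degree $-n-1$. Hence
$N$ has finite length and lies in $M_{-n-1}$.

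It remains to show that $N\neq0$. Choose positive integers $a_i$ with
$a_0=r+1$ and $a_1+\cdots+a_r=(p-1)(r+1)$, and let
$\theta=x^{-a}(y_0\cdots y_nu)^{-1}$. Then $|a|=m$ and $\frakN\theta=0$; in
particular $P\theta=0$. The element $\theta^p$ is annihilated by $x_0^m$ and
by the monomials of types~(B) and~(C). It is also annihilated by every
monomial in $x_1,\ldots,x_r$ of degree $(p-1)m=p(a_1+\cdots+a_r)$. Hence
$P^{p-1}\theta^p=0$, and $\theta\in N$.
\end{proof}

\begin{proposition}
\label{proposition:hypersurface}
Suppose that $n\leq d-3$ and $(p,n)\neq(2,1)$. Then there exist data as in
Setup~\ref{setup:generic} that satisfy~\eqref{equation:goal} and in which $B$
is a polynomial ring.
\end{proposition}

\begin{proof}
Put $\nu=d-n\geq3$ and $B'=\FF_p[x_1,\ldots,x_\nu,y_0,\ldots,y_n]$, with
homogeneous maximal ideal $\frakn'$. Let $C$ be as in
Lemma~\ref{lemma:cubic}, and put
\[
Q=C\,x_4\cdots x_\nu\quad\text{and}\quad D=x_1Q^{p-2}.
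\]
Then $D$ is non-zero in the Gorenstein artinian ring $B'/\frakn'^{[p]}$. The
socle degree of this ring exceeds $\deg D$ by $\nu-1+(n+1)(p-1)$. This is at
least $\nu+p$, because $n(p-1)\geq2$. Hence there are monomials
$\mu,\mu'\in W'$, of degrees $\nu-p$ and $\nu+p$, such that $D\mu$ and $D\mu'$
are not in $\frakN'^{[p]}$. (If $\nu<p$, take $\mu=u^{p-\nu}$.) Let the $g_i$
be
\[
Q,\qquad u^py_0^{\nu+p},\qquad u^p\mu',\qquad\text{and}\qquad
z^p\mu\ \text{ for each variable $z$ of $B'$}.
\]
They have degree $\nu$. The first two are coprime, so $\frakb$ has height at
least two.

Let $\theta$ generate the socle of $M$; it has degree $-d=-n-\nu$. All the
$g_i$ other than $Q$ lie in $\frakN^{[p]}$, and so does $Q^{p-1}$. Hence
$P^{p-1}\theta^p=0$, and $\theta\in N$. We show that $N=K\theta$ by proving
that $J=\Ann_{W'}L$ contains $\frakN'$.

Since the Frobenius map of $W'$ is flat,
$\Ann(\eta^p)=(\Ann\eta)^{[p]}$ for $\eta\in M'$. Let $w\in J$, and let $g$ be
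a product of $p-1$ of the $g_i$. By
Lemma~\ref{lemma:generic}\eqref{generic:stable}, $wg\eta^p=0$ for all
$\eta\in L$, so $(wg)^{[1/p]}\subseteq J$. In other words,
\begin{equation}
\label{equation:compatible}
\frakb^{p-1}J\subseteq J^{[p]}.
\end{equation}
By induction, $Q^{q-1}J\subseteq J^{[q]}$ for all $q$. By
Lemma~\ref{lemma:generic}\eqref{generic:kill}, $(uy_0)^j\in J$ for some $j$.
For $q>j$, Lemma~\ref{lemma:cubic} now gives
\[
x_1\in(C^{q-1})^{[1/q]}=\bigl((uy_0)^jQ^{q-1}\bigr)^{[1/q]}\subseteq J.
\]
Let $z$ be a variable of $B'$. By~\eqref{equation:compatible},
$z^pD\mu=x_1Q^{p-2}(z^p\mu)\in J^{[p]}$, so $z\,(D\mu)^{[1/p]}\subseteq J$.
The ideal $(D\mu)^{[1/p]}$ contains an element outside $\frakN'$, and such an
element acts injectively on $M'$. Hence $z\in J$. The same argument with
$u^p\mu'$ gives $u\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:sharp}}]
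Take the data of Proposition~\ref{proposition:veronese} or, for the last
assertion, those of Proposition~\ref{proposition:hypersurface}. Let $R$ be as
in Setup~\ref{setup:hyp}. Since $N$ has finite length, $A_\frakp$ is
$F$-rational for every non-maximal prime $\frakp$, by
Theorem~\ref{theorem:facts}\eqref{facts:locus}. Lemma~\ref{lemma:extended}
gives the first two properties. It also shows that $N_j\neq0$ if and only if
$j=n$. The third property follows from Lemma~\ref{lemma:translate}.
\end{proof}

\section{Proof of Theorem~\protect{\ref{theorem:explicit}}}
\label{section:explicit}

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:explicit}}]
We are in Setup~\ref{setup:hyp}, with $B$ a polynomial ring. We have $\nu=3$
in case~\eqref{ex:five} and $\nu=2$ in the other cases. The polynomial $P$ is
as follows:
\begin{align*}
\eqref{ex:five}\quad&P=C+\Phi,
&\Phi&=u^{p-2}\textstyle\sum y_i^{p+1}+u^py_1^{p-1}y_2^4;\\
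\eqref{ex:three}\quad&P=x_2^2+ux_1^3+\Phi,
&\Phi&=u^2\textstyle\sum y_i^4+u^3x_1y_1^2y_2^2;\\
\eqref{ex:two}\quad&P=x_1^2+\Phi,
&\Phi&=u\textstyle\sum y_i^3+u^2y_1y_2y_3y_4;\\
\eqref{ex:imperfect}\quad&P=x_2^2+ux_1^3+\Phi,
&\Phi&=u^3(y_1^5+\lambda y_2^5)+u^4y_1^3y_2^3.
\end{align*}

We first locate the singular points. Let $\frakp\subseteq\frakN$ be a prime
containing $P$ such that $W_\frakp/(P)$ is not regular. Then $\frakp$ contains
the partial derivatives of $P$. We claim that it contains every $x_i$.

Case~\eqref{ex:five}: The partial derivatives of $C$ generate an ideal with
radical $(x_1,x_2,x_3)$.

Cases~\eqref{ex:three} and~\eqref{ex:imperfect}: Differentiating with respect
to $x_2$ gives $x_2\in\frakp$. If $u\in\frakp$, then $x_1\in\frakp$, since
$\partial P/\partial u\equiv x_1^3$ modulo $u$. Suppose that $u\notin\frakp$.
In case~\eqref{ex:imperfect}, $\partial P/\partial x_1=3ux_1^2$ gives
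$x_1\in\frakp$. In case~\eqref{ex:three},
$\partial P/\partial x_1=u^3y_1^2y_2^2$ gives $y_1y_2\in\frakp$. Since
$\partial P/\partial y_i\equiv u^2y_i^3$ modulo $y_1y_2$, all the $y_i$ lie in
$\frakp$. Then $P\in\frakp$ gives $x_1\in\frakp$.

Case~\eqref{ex:two}: Put $Y=y_1y_2y_3y_4$. For $i\leq4$ we have
$y_i\,\partial P/\partial y_i=u(y_i^3+uY)$. If $uY\notin\frakp$, then
$y_i^3\equiv uY$ modulo $\frakp$ for $i\leq4$. Multiplying these congruences
gives $1\equiv u^4Y$, which is impossible as $\frakp\subseteq\frakN$. So
$uY\in\frakp$. Since $P-u\,\partial P/\partial u=x_1^2+u^2Y$, we get
$x_1\in\frakp$.

This proves the claim. In particular, $A_{x_1}$ is regular. As $x_1$ does not
divide $P$, it is a non-zero-divisor on $A$, so $A$ is reduced.

Next, we show that $W_\frakp/(P)$ is $F$-rational for $\frakp$ as above,
provided that $\frakp\neq\frakN$. By the claim, $\frakp$ is generated by the
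$x_i$ and a prime ideal $\frakq$ of $K[y,u]$. The ideal $\frakp^{[p]}$ is
$\frakp$-primary, since $W$ is regular. By
Theorem~\ref{theorem:facts}\eqref{facts:glass}, it is therefore enough to show
that $x_1P^{p-1}\notin\frakp^{[p]}$. Suppose otherwise, and regard
$x_1P^{p-1}$ as a polynomial in the $x_i$ over $K[y,u]$. If $\gamma$ is the
coefficient of a monomial whose exponents are all less than $p$, then
$\gamma\in\frakq^{[p]}$, that is, $\gamma^{[1/p]}\subseteq\frakq$. We use the
following coefficients.

Case~\eqref{ex:five}: By Lemma~\ref{lemma:cubic}, some monomial with exponents
less than $p$ occurs in $x_1C^{p-2}$. For reasons of degree, its coefficient
in $x_1(C+\Phi)^{p-1}$ is a non-zero scalar multiple of
\[
\Phi=\textstyle\sum y_i^p\cdot u^{p-2}y_i+u^p\cdot y_1^{p-1}y_2^4.
\]

Case~\eqref{ex:three}: The coefficient of $x_1x_2^2$ is
$2\sum y_i^3\cdot u^2y_i$, and that of $x_1^2x_2^2$ is
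$2u^3\cdot y_1^2y_2^2$.

Case~\eqref{ex:two}: The coefficient of $x_1$ is
$\sum y_i^2\cdot uy_i+u^2\cdot y_1y_2y_3y_4$.

Case~\eqref{ex:imperfect}: The coefficient of $x_1^4x_2^4$ is
$12u\Phi=2(y_1^5\cdot u^4+y_2^5\cdot\lambda u^4+u^5\cdot y_1^3y_2^3)$.

In each of these expressions, the factors after the dots are distinct members
of a basis of $K[y,u]$ over its subring of $p$th powers. So in every case
$\frakq$ contains $u$ and all the $y_i$. This contradicts $\frakp\neq\frakN$.

By Lemma~\ref{lemma:extended}, $R$ and $\Proj\Rees(\frakm)$ are $F$-rational,
and $\Rees(\frakm)$ is Cohen-Macaulay and normal.

Finally, we check that $P^{p-1}\in\frakN^{[p]}$. In the first three cases,
$P^{p-1}$ is congruent modulo $\frakN^{[p]}$ to $C^{p-1}$, $x_2^4$ and $x_1^2$
respectively, and these lie in $\frakN^{[p]}$. In case~\eqref{ex:imperfect},
$P^4$ lies in the ideal generated by $x_2^6$ and
$(ux_1^3+\Phi)^2=u^2x_1^6+2x_1^3u\Phi+\Phi^2$, and both $u\Phi$ and $\Phi^2$
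lie in $\frakN^{[5]}$. Hence the socle of $M$, which has degree $-d$, is
contained in $N$. So $N_{d-\nu}\neq0$. Since $d-\nu\geq1$, the ring
$\Rees(\frakm)$ is not $F$-rational.
\end{proof}

\begin{remark}
Theorems~\ref{theorem:sharp} and~\ref{theorem:explicit} remain true when $R$
is replaced by its completion. Indeed, this does not change the completed
local rings of $\Rees(\frakm)$ at $\frakM$ or of $\Proj\Rees(\frakm)$ at its
closed points. For the rings considered here, normality, the Cohen-Macaulay
property and the tight closure of zero in the top local cohomology module are
unaffected by completion.
\end{remark}

Theorem~\ref{theorem:sharp} provides no Gorenstein ring for $n=d-2$. We finish
by showing that the last condition in Corollary~\ref{corollary:gor} is needed
for all $p$ and $d$. Here we do not require the blow-up to be $F$-rational.
An earlier $F$-rational hypersurface whose Rees algebra is normal and
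Cohen-Macaulay but not $F$-rational is due to
Singh~\cite[Example~6.3]{Sin00}.

\begin{example}
\label{example:double}
Let $K$ be an infinite $F$-finite field and $d\geq3$. In
Setup~\ref{setup:hyp}, take $B=K[x,y,z,w,v_1,\ldots,v_{d-3}]$ and
\[
f=x^2+y^3+xyz+w^{6p+1},\qquad P=x^2+uy^3+uxyz+u^{6p-1}w^{6p+1}.
\]
\begin{enumerate}
\item
Since $\partial f/\partial w=w^{6p}$, the ring $R_w$ is regular and $R$ is
reduced. Let $k$ be as in Theorem~\ref{theorem:facts}\eqref{facts:test}, for
$c=w$ and $\fraka=\frakm^{d-3}$. The monomial $(xyz)^{q-1}$ occurs in
$f^{q-1}$ with coefficient $1$. Hence, for $q>k+d-3$,
\[
w^k\cdot w^{d-3}(v_1\cdots v_{d-3})^{q-1}\cdot f^{q-1}\notin\frakn^{[q]}.
\]
The middle factor lies in $\frakn^{(d-3)q}$. So the socle of
$\HH^d_\frakm(R)$ is not contained in the $\frakm^{d-3}$-tight closure of
zero, and this closure vanishes. The same then holds for the $\frakm^j$-tight
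closure for $0\leq j\leq d-3$. In particular, $R$ is $F$-rational.

\item
The ring $A_u$ is normal, being a localization of $R[t,t^{-1}]$. The only
minimal prime of $uA$ is $(u,x)A$, and it does not contain
$\partial P/\partial u$. So $A$ is normal. By Lemmas~\ref{lemma:extended}
and~\ref{lemma:translate}, $\Rees(\frakm)$ is Cohen-Macaulay and normal, and
$N_j=0$ for $1\leq j\leq d-3$.

\item
Give $x$, $y$, $u$ the weights $2$, $1$, $1$, and the other variables weight
$0$. Every term of $uP^{q-1}$ has weight greater than $4(q-1)$, so
$uP^{q-1}\in(x^q,y^q,u^q)$ for all $q$. Hence the socle of $M$ lies in $N$,
and $N_{d-2}\neq0$.
\end{enumerate}
Let $I$ be a minimal reduction of $\frakm$. Then
$\overline{\Rees(I)}=\Rees(\frakm)$ is not $F$-rational, although
$\tau(I^j)=I^j:\overline{I^{d-1}}$ for all $1\leq j\leq d-3$.
\end{example}

\begin{thebibliography}{HWY02}

\bibitem[AS25]{AS25}
R.~Ajit and H.~Simper.
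\newblock Test modules of extended {R}ees algebras.
\newblock arXiv:2509.01693, 2025.

\bibitem[BMS08]{BMS08}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith.
\newblock Discreteness and rationality of {$F$}-thresholds.
\newblock {\em Michigan Math. J.}, 57:43--61, 2008.

\bibitem[BS15]{BS15}
B.~Bhatt and A.~K. Singh.
\newblock The {$F$}-pure threshold of a {C}alabi-{Y}au hypersurface.
\newblock {\em Math. Ann.}, 362:551--567, 2015.

\bibitem[Gla96]{Gla96}
D.~Glassbrenner.
\newblock Strong {$F$}-regularity in images of regular rings.
\newblock {\em Proc. Amer. Math. Soc.}, 124(2):345--353, 1996.

\bibitem[GS82]{GS82}
S.~Goto and Y.~Shimoda.
\newblock On the {R}ees algebras of {C}ohen-{M}acaulay local rings.
\newblock In {\em Commutative algebra (Fairfax, Va., 1979)}, pages 201--231.
Dekker, New York, 1982.

\bibitem[Har66]{Har66}
R.~Hartshorne.
\newblock {\em Residues and duality}, volume~20 of {\em Lecture Notes in
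Mathematics}.
\newblock Springer, 1966.

\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke.
\newblock {$F$}-regularity, test elements, and smooth base change.
\newblock {\em Trans. Amer. Math. Soc.}, 346(1):1--62, 1994.

\bibitem[HS03]{HS03}
E.~Hyry and K.~E. Smith.
\newblock On a non-vanishing conjecture of {K}awamata and the core of an ideal.
\newblock {\em Amer. J. Math.}, 125(6):1349--1410, 2003.

\bibitem[HTW20]{HTW20}
D.~J. Hern\'andez, P.~Teixeira, and E.~E. Witt.
\newblock Frobenius powers.
\newblock {\em Math. Z.}, 296:541--572, 2020.

\bibitem[HWY02]{HWY02}
N.~Hara, K.-i. Watanabe, and K.-i. Yoshida.
\newblock F-rationality of {R}ees algebras.
\newblock {\em J. Algebra}, 247(1):153--190, 2002.

\bibitem[HY03]{HY03}
N.~Hara and K.-i. Yoshida.
\newblock A generalization of tight closure and multiplier ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 355(8):3143--3174, 2003.

\bibitem[Hyr99]{Hyr99}
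E.~Hyry.
\newblock Blow-up rings and rational singularities.
\newblock {\em Manuscripta Math.}, 98(3):377--390, 1999.

\bibitem[Hyr01]{Hyr01}
E.~Hyry.
\newblock Coefficient ideals and the {C}ohen-{M}acaulay property of {R}ees
algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 129(5):1299--1308, 2001.

\bibitem[KK23]{KK23}
N.~Kotal and M.~Kummini.
\newblock The non-{$F$}-rational locus of {R}ees algebras.
\newblock arXiv:2311.07074, 2023.

\bibitem[KK24]{KK24}
N.~Kotal and M.~Kummini.
\newblock Blow-up rings and {$F$}-rationality.
\newblock {\em J. Commut. Algebra}, 16(4):439--457, 2024.
\newblock Results are numbered as in the arXiv version.

\bibitem[KoK21]{KoK21}
M.~Koley and M.~Kummini.
\newblock {$F$}-rationality of {R}ees algebras.
\newblock {\em J. Algebra}, 571:151--167, 2021.

\bibitem[Lip78]{Lip78}
J.~Lipman.
\newblock Desingularization of two-dimensional schemes.
\newblock {\em Ann. of Math. (2)}, 107:151--207, 1978.

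\bibitem[Lip94a]{Lip94a}
J.~Lipman.
\newblock Cohen-{M}acaulayness in graded algebras.
\newblock {\em Math. Res. Lett.}, 1(2):149--157, 1994.

\bibitem[Lip94b]{Lip94b}
J.~Lipman.
\newblock Adjoints of ideals in regular local rings.
\newblock {\em Math. Res. Lett.}, 1(6):739--755, 1994.

\bibitem[Sin00]{Sin00}
A.~K. Singh.
\newblock Multi-symbolic {R}ees algebras and strong {F}-regularity.
\newblock {\em Math. Z.}, 235(2):335--344, 2000.

\bibitem[Smi95]{Smi95}
K.~E. Smith.
\newblock Test ideals in local rings.
\newblock {\em Trans. Amer. Math. Soc.}, 347(9):3453--3472, 1995.

\bibitem[Smi97]{Smi97}
K.~E. Smith.
\newblock {$F$}-rational rings have rational singularities.
\newblock {\em Amer. J. Math.}, 119(1):159--180, 1997.

\bibitem[ST08]{ST08}
K.~Schwede and S.~Takagi.
\newblock Rational singularities associated to pairs.
\newblock {\em Michigan Math. J.}, 57:625--658, 2008.

\bibitem[V{\'e}l95]{Vel95}
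J.~D. V{\'e}lez.
\newblock Openness of the {F}-rational locus and smooth base change.
\newblock {\em J. Algebra}, 172(2):425--453, 1995.

\bibitem[Wat69]{Wat69}
W.~C. Waterhouse.
\newblock Abelian varieties over finite fields.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:521--560, 1969.

\end{thebibliography}
\end{document}
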